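\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Efin}{\underline{E}}
\newcommand{\Evc}{\underline{\underline{E}}}
\newcommand{\gdfin}{\underline{\mathrm{gd}}}
\newcommand{\gdvc}{\underline{\underline{\mathrm{gd}}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of classifying spaces with virtually cyclic stabilizers for discrete linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

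\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Degrijse, K\"ohl and Petrosyan that a discrete subgroup of $\GL(n,\R)$ with $m$-dimensional Zariski closure has an $(m+1)$-dimensional classifying space for the family of virtually cyclic subgroups. We also recover their results on groups of integral characteristic and, with no case analysis, the existence of a four dimensional model for $\SL(3,\Z)$.
\end{abstract}

\section{Introduction}

Let $\G$ be a discrete group. A \emph{model for $\Evc\G$} is a $\G$-CW complex in which all stabilizers are virtually cyclic and every virtually cyclic subgroup has a contractible fixed point set. Replacing ``virtually cyclic'' by ``finite'' gives the definition of a model for $\Efin\G$. We write $\gdvc(\G)$ and $\gdfin(\G)$ for the least dimensions of such models; see \cite{Luck} for a survey.

The space $\Evc\G$ enters the statement of the Farrell--Jones conjecture \cite{LR}, and is usually harder to find than $\Efin\G$. Bounds on its dimension are known, for instance, for hyperbolic groups \cite{JL}, virtually polycyclic groups \cite{LW}, CAT(0)-groups \cite{LuckCAT} and countable elementary amenable groups of finite Hirsch length \cite{DP}. The difference $\gdvc(\G)-\gdfin(\G)$ is unbounded, even among groups of integer matrices \cite{DP}.

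Our purpose is to simplify the proof of the following theorem.

\begin{thma}[Degrijse--K\"ohl--Petrosyan \cite{DKP}]
If $\G\leq\GL(n,\R)$ is discrete and $m$ is the dimension of its Zariski closure in $\GL(n,\R)$, then there is an $(m+1)$-dimensional model for $\Evc\G$.
\end{thma}

The only earlier proof we know is the one in \cite{DKP}. It uses the push-out of L\"uck and Weiermann \cite{LW} to reduce the problem to a bound on $\gdfin(N_\G(C)/C)$, where $N_\G(C)$ is the normalizer of an infinite cyclic subgroup $C$. It then writes $N_\G(C)/C$ as an extension with solvable kernel whose quotient is discrete in a semisimple group. Building and using this extension takes a theorem of Abels on projections modulo the radical, finite generation of discrete subgroups of solvable Lie groups, Stammbach's theorem on the Hirsch length, the Flores--Nucinkis bound for elementary amenable groups, and a bound for $\gdfin$ of group extensions.

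We keep the reduction, and prove it in full, but we need neither the extension nor any of these five results. The point is to divide the ambient group by $C$ as well. If $G$ is the Zariski closure of $\G$ and $C=\langle c\rangle$, then $N_G(C)$ is cut out by the algebraic condition $gc=c^{\pm1}g$. So $N_G(C)/C$ is a Lie group with finitely many components, and $N_\G(C)/C$ is discrete in it. This Lie group need not be algebraic, or even linear, but the classical model for $\Efin$ requires neither property.

The remaining general results of \cite{DKP} concern subgroups of $\GL(n,\mathbb C)$ of \emph{integral characteristic}, meaning that all eigenvalues of all their elements are algebraic integers. These results also follow from Theorem~A without any theorem on extensions.

\begin{thmb}
Every finitely generated group $\G\leq\GL(n,\mathbb C)$ of integral characteristic satisfies $\gdvc(\G)<\infty$.
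\end{thmb}

\begin{corollary*}
If $\mathbb F$ is a number field and $\G\leq\GL(n,\mathbb F)$ has integral characteristic, then $\gdvc(\G)\leq n^2[\mathbb F:\Q]^2+2$.
\end{corollary*}

In \cite{DKP}, Theorem~B has an additional hypothesis on unipotent subgroups, and the Corollary asserts finiteness without a bound. All three results are proved in Section~4, where Theorem~A is read off from Sections~2 and~3. In Section~5 we sharpen Theorem~A and apply the result to $\SL(3,\Z)$.

\section{A mapping cylinder construction}

Two subgroups of a group $\G$ are \emph{commensurable} if their intersection has finite index in both. By a \emph{cyclic system} for $\G$ we mean a conjugation invariant set $\cC$ containing exactly one member of each commensurability class of infinite cyclic subgroups. The next statement is a special case of \cite[Theorem~2.3 and Remark~2.5]{LW}. We include their argument, which is short in this case.

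\begin{proposition}[L\"uck--Weiermann]\label{prop: cylinder}
Let $\cC$ be a cyclic system for $\G$. If $\gdfin(\G)\leq r-1$ and $\gdfin(N_\G(C)/C)\leq r$ for all $C\in\cC$, then $\gdvc(\G)\leq r$.
\end{proposition}

\begin{proof}
Let $X$ be a model for $\Efin\G$ of dimension at most $r-1$. For one $C$ in each conjugacy class in $\cC$, choose a model $Y_C$ for $\Efin(N_\G(C)/C)$ of dimension at most $r$. Finite subgroups of $N_\G(C)$ have contractible fixed sets in $Y_C$, so there is a cellular $N_\G(C)$-map $X\to Y_C$. Inducing these maps up to $\G$ gives the map $f$ in the diagram of $\G$-CW complexes
\[
X\xleftarrow{\ \mathrm{pr}\ }\cC\times X\xrightarrow{\ f\ }Y=\coprod_{C\in\cC}Y_C .
\]
Its double mapping cylinder $Z$ has dimension at most $r$. We compute $Z^V$ for $V\leq\G$.

If $V$ is finite, then $f^V$ is a disjoint union of maps between contractible complexes, one for each $C\in\cC$ normalized by $V$. So $f^V$ is a homotopy equivalence, and $Z^V\simeq X^V$ is contractible.

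If $V$ is infinite, then $Z^V=Y^V$. Now $V$ fixes a point of $Y_C$ exactly when $V$ normalizes $C$ and $[V:V\cap C]<\infty$, and then its fixed set in $Y_C$ is contractible. These conditions force $V$ to be virtually cyclic and commensurable with $C$. Conversely, an infinite virtually cyclic $V$ is commensurable with a unique $C\in\cC$, and normalizes it by uniqueness. So $Z^V$ is contractible if $V$ is virtually cyclic and empty otherwise.
\end{proof}

\section{On cyclic subgroups and their normalizers in linear groups}

A subgroup of $\GL(n,\R)$ is \emph{algebraic} if it is defined by polynomial equations in the matrix entries. Topological terms refer to the Euclidean topology. We use two classical facts, both of which are also used in \cite{DKP}.

\begin{itemize}
\item[(F1)] An algebraic subgroup of $\GL(n,\R)$ is a Lie group, of the same dimension, with finitely many connected components \cite{Whitney}.
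\item[(F2)] Let $L$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal compact subgroup $K$, which is unique up to conjugacy, and $L/K$ is contractible \cite[Chapter~XV]{Hochschild}. For every discrete $\Lambda\leq L$, the manifold $L/K$ is a model for $\Efin\Lambda$ \cite[Theorem~4.4]{Luck}. In particular, $\gdfin(\Lambda)\leq\dim L$.
\end{itemize}

In this section $G\leq\GL(n,\R)$ is algebraic and $\G\leq G$ is discrete. The first lemma is a version of \cite[Lemma~3.2]{DKP}. The idea of taking roots in a finitely generated abelian subgroup comes from there; we use linear spans in place of Zariski closures.

\begin{lemma}\label{lem: system}
The group $\G$ has a cyclic system.
\end{lemma}

\begin{proof}
Let $\alpha$ be a commensurability class of infinite cyclic subgroups of $\G$. Choose $H\in\alpha$ whose linear span $A$ in $\mathrm M_n(\R)$ has least dimension. For every $H'\in\alpha$, minimality gives $A=\spn(H\cap H')\subseteq\spn(H')$. So the commutative algebra $A$ depends only on $\alpha$.

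Its unit group $A\cap\GL(n,\R)$ is an abelian Lie group, with finitely many components by (F1). Discrete subgroups of such a group are finitely generated, since the identity component is covered by some $\R^k$. Thus $\G\cap A$ is a finitely generated abelian group. Its subgroup
\[
T=\{t\in\G\cap A \mid t^j\in H\text{ for some }j\geq1\}
\]
has rank one, so $T\cong\Z\times F$ with $F$ finite. Hence $C_\alpha=\{t^{|F|}\mid t\in T\}$ is infinite cyclic and belongs to $\alpha$. Like $A$, the groups $T$ and $C_\alpha$ depend only on $\alpha$. Therefore $gC_\alpha g^{-1}=C_{g\alpha g^{-1}}$ for all $g\in\G$, and the groups $C_\alpha$ form a cyclic system.
\end{proof}

The second lemma replaces the structure theory in \cite{DKP}. For related work on the analogous quotients of centralizers in discrete subgroups of Lie groups, in connection with the Burghelea conjecture, see Engel and Marcinkowski \cite[\S4.5]{EM}.

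\begin{lemma}\label{lem: quotient}
Let $C=\langle c\rangle\leq\G$ be infinite cyclic. Then $N_G(C)$ and $N_G(C)/C$ are Lie groups of dimension at most $\dim G$ with finitely many components, and $N_\G(C)/C$ is a discrete subgroup of $N_G(C)/C$.
\end{lemma}

\begin{proof}
The only generators of $C$ are $c$ and $c^{-1}$, so
\[
L=N_G(C)=\{g\in G\mid gc=cg\}\cup\{g\in G\mid gc=c^{-1}g\}
\]
is algebraic and has finitely many components by (F1). The normal subgroup $C$ is discrete, hence closed. So $L/C$ is a Lie group of dimension $\dim L\leq\dim G$, again with finitely many components. Choose an open set $U\subseteq L$ with $U\cap\G=\{1\}$. Since $C\leq\G$, we have $UC\cap\G=C$. Thus the open set $UC/C$ meets $N_\G(C)/C$ only in the identity.
\end{proof}

\section{The proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Let $G$ be the Zariski closure of $\G$. By (F2) we have $\gdfin(\G)\leq m$. By Lemma~\ref{lem: quotient} and (F2) we have $\gdfin(N_\G(C)/C)\leq m$ for every infinite cyclic $C\leq\G$. Lemma~\ref{lem: system} and Proposition~\ref{prop: cylinder} now give a model for $\Evc\G$ of dimension at most $m+1$. If its dimension is smaller, multiply it by a cube with trivial action.
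\end{proof}

Theorem~B and the Corollary need one further lemma. It is a special case of Shirshov's theorem on rings with a polynomial identity \cite{Shirshov}. We prove it directly, starting from Burnside's trace argument as in \cite{Bass,AS}. A product of additive subgroups of a ring means the additive group generated by the products of their elements.

\begin{lemma}\label{lem: span}
If $\G\leq\GL(n,\mathbb C)$ is finitely generated and has integral characteristic, then the subring $R\subseteq\mathrm M_n(\mathbb C)$ spanned over $\Z$ by $\G$ is finitely generated as an abelian group.
\end{lemma}

\begin{proof}
The matrix entries of $\G$ lie in a finitely generated field. The algebraic numbers in this field form a number field, whose ring of integers $\mathcal O$ contains $\tr(R)$. Choose $\gamma_1,\dots,\gamma_s\in\G$ with the same complex span as $\G$. The additive map $R\to\mathcal O^s$, $x\mapsto(\tr(x\gamma_i))_i$, has as its kernel the two-sided ideal
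\[
J=\{x\in R\mid\tr(xy)=0\text{ for all }y\in R\}.
\]
So $R/J$ is a finitely generated abelian group. The complex span of $J$ is closed under multiplication and consists of matrices of trace zero, hence of nilpotent matrices. By Engel's theorem it is strictly upper triangular in some basis, so $J^n=0$.

Choose a finitely generated additive subgroup $M\subseteq R$ with $M+J=R$ that contains $1$ and a symmetric generating set of $\G$. Then $MM\subseteq M+D$ for some finitely generated additive subgroup $D\subseteq J$. The additive group
\[
S=\sum_{i=0}^{n-1}M(DM)^i
\]
is finitely generated and contains $1$. Since $MM\subseteq M+MDM$ and $(DM)^n\subseteq J^n=0$, we have $MS\subseteq S$. Hence $\G\subseteq S$, and $S=R$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The additive group of $R$ is torsion-free, so it is isomorphic to some $\Z^N$ by Lemma~\ref{lem: span}. Left multiplication on $R$ embeds $\G$ in $\GL(N,\Z)$, and Theorem~A applies.
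\end{proof}

\begin{proof}[Proof of the Corollary]
Put $N=n[\mathbb F:\Q]$ and regard $\mathrm M_n(\mathbb F)$ as a subring of $\mathrm M_N(\Q)$. The countable group $\G$ is the union of finitely generated subgroups $\G_1\leq\G_2\leq\cdots$. By Lemma~\ref{lem: span}, the rational matrices in each $\G_i$ have a common denominator, so $\G_i$ is discrete in $\GL(N,\R)$. Theorem~A gives models $X_i$ for $\Evc\G_i$ of dimension at most $N^2+1$.

We finish with the usual telescope argument (compare \cite[\S4]{LW}). Choose cellular $\G_i$-maps $X_i\to X_{i+1}$, and let $Z$ be the mapping telescope of
\[
\G\times_{\G_1}X_1\longrightarrow\G\times_{\G_2}X_2\longrightarrow\cdots .
\]
It has virtually cyclic stabilizers and dimension at most $N^2+2$. If $V\leq\G$ is virtually cyclic, then $(\G\times_{\G_i}X_i)^V$ is a disjoint union of contractible complexes indexed by $(\G/\G_i)^V$. These index sets are eventually non-empty because $V$ is finitely generated, and any two cosets eventually become equal. So their direct limit is a point, and $Z^V$ is contractible.
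\end{proof}

\section{A sharper bound and the case of $\SL(3,\Z)$}

Theorem~A cannot be improved in terms of $m$ alone, because $\gdvc(\Z^m)=m+1$ for $m\geq2$ (see \cite{CFH,LW}). Keeping track of maximal compact subgroups in the proof does give more.

\begin{proposition}\label{prop: sharp}
Let $G\leq\GL(n,\R)$ be algebraic, let $K$ be a maximal compact subgroup of $G$, and put $d=\dim G/K$. Every discrete subgroup $\G\leq G$ satisfies
\[
\gdvc(\G)\leq\max\{\gdfin(\G)+1,\ d-1\}\leq d+1 .
\]
\end{proposition}

\begin{proof}
The second inequality follows from (F2). For the first, by Lemma~\ref{lem: system} and Proposition~\ref{prop: cylinder}, it suffices to show that $\gdfin(N_\G(C)/C)\leq d-1$ for every infinite cyclic $C\leq\G$.

By Lemma~\ref{lem: quotient}, (F2) applies to $L=N_G(C)$ and to $L/C$. Let $K_0$ be a maximal compact subgroup of $L$. After conjugating $K$ we have $K_0=K\cap L$, so $\dim L/K_0\leq d$. The image of $K_0$ in $L/C$ lies in a maximal compact subgroup $P/C$, and $L/P=(L/C)/(P/C)$ is a model for $\Efin(N_\G(C)/C)$.

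The projection $L/K_0\to L/P$ is a fibre bundle whose total space and base are contractible manifolds. If their dimensions were equal, it would be a covering and hence a bijection, giving $P=K_0$. This is impossible, since $P$ contains the infinite discrete group $C$. So $\dim L/P\leq d-1$.
\end{proof}

For $\G=\SL(3,\Z)$ and $G=\SL(3,\R)$ we have $d=5$, and Soul\'e \cite{Soule} constructed a three dimensional model for $\Efin\G$. Proposition~\ref{prop: sharp} therefore gives
\[
\gdvc(\SL(3,\Z))\leq4 .
\]
In \cite[\S5]{DKP} this bound is obtained by determining the commensurators of all infinite cyclic subgroups. That finer information is also used there to show that the bound is attained and to decompose the $K$-theory of the group ring; we do not reprove those two results.

\end{document}
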